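\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\remark}{\medskip\noindent{\bf Remark.} }

\title{\bf Faster Space-Aware Reconfiguration of Labeled Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the task of moving $n$ labeled unit discs in the plane to their targets, one at a time and each along a single segment, when the target configuration may first be translated as a whole.
Halperin, van Kreveld, Miglioli-Levy and Sharir showed how to compute the region of all translations that make the task feasible, and the best such translation under three measures of space, in $O(n^6)$ time.

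We solve all of these problems deterministically in $O(n^{4.245})$ time, and show that the region can have $\Omega(n^4)$ connected components.
The exponent $4.245$ uses the 2026 bounds on matrix multiplication.
We also obtain $O(n^{2+\omega+\eps})$ time in terms of the matrix multiplication exponent $\omega$, and $O(n^{14/3+\eps})$ time without fast matrix multiplication.
Along the way we reduce the cost of optimizing the enclosing disc over a given region from $O(n^5\log n)$ to $O(n^4\log n)$, which answers a question of Halperin et al.

\medskip\noindent{\bf Keywords:} Motion planning, Disc reconfiguration, Cuttings, Transitive closure
\end{abstract}

\section{Introduction}

In a reconfiguration problem, a collection of objects has to be brought from one placement to another without collisions, using moves of a restricted kind.
One of the simplest models lets each object move only once, along a straight line.
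The task may then be impossible, because the objects can block one another cyclically.
In applications such as assembly, however, only the relative positions of the targets matter.
One may therefore shift all the targets together, and ask for a shift that makes the task possible and uses little room.
This is the \emph{space-aware reconfiguration} problem of Halperin, van Kreveld, Miglioli-Levy and Sharir~\cite{HKMS}.
The present paper concerns its labeled version, in which every disc has a prescribed target.

We follow the notation of~\cite{HKMS}.
A \emph{configuration} is a set of points in the plane with pairwise distances at least $2$; these are the centers of open unit discs.
The input consists of two configurations $S$ and $T$, of $n$ points each, and a perfect matching $M$ between them.
We identify each pair $A=(A^S,A^T)\in M$ with the disc that has to travel from $A^S$ to $A^T$.
A translation $v\in\R^2$ is \emph{valid} if the discs can be moved in some order, each disc $A$ along the segment from $A^S$ to $A^T+v$, so that no two discs ever overlap.
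Such an order is a \emph{valid itinerary}.
Let $Q$ be the set of valid translations.

The goals are to construct $Q$, and to find $v\in Q$ that minimizes (i) the length of $v$, (ii) the area of the axis-aligned bounding rectangle of the discs at $S$ and at $T+v$, or (iii) the radius of their smallest enclosing disc.
The main result of~\cite{HKMS} (Theorem~3.5 of the arXiv version, together with Section~4 there) achieves all of these in $O(n^6)$ time.
It partitions the plane of translations into $O(n^4)$ faces and spends $O(n^2)$ time on each face, testing a directed graph for cycles.
To our knowledge no faster algorithm has been published.

\paragraph{Contribution.}
In Section~\ref{sec:Q} we construct $Q$ in $O(n^{208/49+\eps})=O(n^{4.245})$ time, with no general position assumption.
There are two steps.
The first subdivides the translation plane recursively, and keeps for each cell only the reachability relation among the discs whose constraints still vary within the cell.
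This gives $O(n^{2+\omega+\eps})$ time, and hence exponent $4.25$ with the current bound $\omega\le 9/4$.
The second step uses the geometry of the blocking graph to skip the most expensive levels of the recursion.
It lowers the exponent to $208/49$, and it also yields an $O(n^{14/3+\eps})$-time algorithm that needs no fast matrix multiplication.

In Section~\ref{sec:opt} we show that the three optimization problems can be solved within the same bounds.
For the enclosing disc this needs a new procedure, since the one in~\cite{HKMS} takes $O(n^5\log n)$ time even when $Q$ is known.
A nearly quartic bound for this step was left open there, and we obtain $O(n^4\log n)$.

In Section~\ref{sec:lower} we prove that $Q$ can have $\Omega(n^4)$ connected components, so every algorithm that outputs $Q$ needs $\Omega(n^4)$ time.
The best exponent for constructing $Q$ thus lies between $4$ and $4.245$; we do not close this gap.
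The same construction reduces the 4-Orthogonal Vectors problem to deciding whether $Q$ is empty.

\section{Related Work}

\paragraph{Moving discs.}
Abellanas et al.~\cite{coins} introduced the reconfiguration of discs by straight moves.
They showed that $2n$ moves always suffice for labeled discs, and that the existence of an itinerary with one move per disc amounts to the acyclicity of a directed graph.
Dumitrescu and Jiang~\cite{DJ} proved that minimizing the number of moves is NP-hard.
The description of how the graph depends on the translation, which we recall in Section~\ref{sec:prelim}, is due to Halperin et al.~\cite{HKMS}.

\paragraph{Reachability over an arrangement.}
Halperin et al.\ suggested walking through the faces with a dynamic cycle detection algorithm.
Since the walk is known in advance, the randomized structure of van den Brand et al.~\cite{BFNP} applies, at a cost of about $n^{\omega-1}$ per step.
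This gives about $n^{3+\omega}$ time in total.

The closest precursor of our first step is the work of Efrat, Indyk and Venkatasubramanian~\cite{EIV} on matching curves under translation.
They use one cutting of an arrangement of translations, compute in each cell the reachability among the endpoints of the edges that change there, and then walk through the cell.
Transferred to our problem, this scheme gives about $n^{4+\omega/2}$ time.
We replace the walk by further levels of cuttings, in the manner of Chazelle~\cite{Chazelle}.
Shrinking a graph recursively to the vertices touched by pending changes is familiar from offline dynamic algorithms~\cite{Eppstein,LS}, where the recursion is on time.
Table~\ref{tab:bounds} compares the bounds.

\begin{table}[h]
\centering
\caption{\sf Exponents for constructing $Q$. The second and third rows are our own estimates of what the cited methods give for this problem.}
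\label{tab:bounds}
\medskip
\begin{tabular}{|l|c|c|}
\hline
Method & In general & With the 2026 bounds\\
\hline
Testing each face~\cite{HKMS} & $6$ & $6$\\
Dynamic cycle detection~\cite{BFNP} & $3+\omega$ & $5.25$\\
A single cutting~\cite{EIV} & $4+\omega/2$ & $5.125$\\
Theorem~\ref{thm:main} & $\min\{2+\omega,\,14/3\}$ & $208/49<4.245$\\
\hline
Lower bound, Theorem~\ref{thm:components} & $4$ & $4$\\
\hline
\end{tabular}
\end{table}

\paragraph{Other tools.}
Our second step combines two known ideas.
One is divide and conquer along a topological order, which goes back to the transitive closure algorithms of~\cite{FM,Munro}.
For reachability from many sources in general graphs, Kogan and Parter~\cite{KP} recently matched the cost of one rectangular matrix product.
The other is the primal--dual decomposition of point--halfplane incidences, known from range searching and from compact representations of geometric graphs~\cite{AAAS,Matousek}.
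In Section~\ref{sec:lower}, the idea of encoding four indices in the two coordinates of a translation is taken from the work of Bringmann, K\"unnemann and Nusser~\cite{BKN} on the Fr\'echet distance.

\section{Labeled Version: Subdividing the Translation Plane}
\label{sec:Q}

In Section~\ref{sec:prelim} we describe the constraints and state the results that we quote.
Section~\ref{sec:tree} presents the recursive subdivision, and Section~\ref{sec:scratch} shows how to enter it at an intermediate level.
We put the two together in Section~\ref{sec:main}.

We work in the real RAM model, in which algebraic operations of constant degree take constant time.
We write $O^*(f)$ for a bound $O(fn^\eps)$ that can be achieved for every fixed $\eps>0$.

\subsection{Preliminary Analysis}
\label{sec:prelim}

Let $e_v(A)$ be the segment from $A^S$ to $A^T+v$.
For distinct $A,B\in M$, the two \emph{vippodromes} of $(A,B)$ are
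\[
\V^{(1)}_{AB}=\{v\mid \dist(A^S,e_v(B))<2\},\qquad
\V^{(2)}_{AB}=\{v\mid \dist(B^T+v,e_v(A))<2\}.
\]
In the first, $A$ obstructs $B$ until $A$ leaves.
In the second, $B$ obstructs $A$ once $B$ arrives.
In both cases $A$ must move before $B$, and there are no other constraints.
We associate with each of the two vippodromes its own \emph{arc} $A\to B$.
The \emph{blocking graph} $G_v$ is the directed multigraph on $M$ whose arcs are those of the vippodromes containing $v$.

\begin{lemma}[\cite{coins,HKMS}]
\label{lem:acyclic}
A translation $v$ is valid if and only if $G_v$ is acyclic. The valid itineraries are the topological orders of $G_v$.
\end{lemma}

The vippodromes are open, so the invalid translations form an open set and $Q$ is closed.

For points $p,q$ with $|p-q|\ge2$, let $\Sh(p,q)=\{x\mid\dist(p,[q,x])<2\}$.
Then
\[
\V^{(1)}_{AB}=\Sh(A^S,B^S)-B^T,\qquad \V^{(2)}_{AB}=A^S-\Sh(B^T,A^T).
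\]
If $|p-q|=2$, then $\Sh(p,q)$ is an open halfplane.
Otherwise, draw the two tangents from $q$ to the open disc of radius $2$ about $p$.
The set $\Sh(p,q)$ consists of this disc, and of the points strictly between the tangents that lie beyond the line through the two points of tangency.
Hence membership in a vippodrome is determined by the position of $v$ relative to at most three lines and one circle.
We call these the \emph{curves} of the vippodrome, and of its arc.
Let $\Gamma$ be the multiset of all the curves.
Its size is at most $m:=8n^2$.

A \emph{cell} is a relatively open piece of a vertical decomposition of lines and circles.
It is a point, an open segment or circular arc, or an open pseudo-trapezoid, possibly unbounded.
The whole plane also counts as a cell.
A curve \emph{crosses} a cell if it meets the cell but does not contain it.
Cells are connected, so the defining polynomial of a curve that does not cross a cell has constant sign on it.
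We use the following standard fact.

\begin{lemma}[Cuttings; see~\cite{AM,CM}]
\label{lem:cutting}
Fix $\delta>0$ and a sufficiently large integer constant $r$.
Given a cell $\sigma$ and a multiset of $N\ge1$ lines and circles, one can partition $\sigma$, deterministically and in $O(N)$ time, into at most $r^{2+\delta}$ cells, each crossed by at most $N/r$ of the curves.
\end{lemma}

To obtain this form, compute in linear time a $(1/r)$-net of size $O(r\log r)$ for the ranges ``curves crossing a given cell''~\cite{CM}.
Then take the pieces inside $\sigma$ of the vertical decomposition of the net and of the curves that define $\sigma$.
There are $O(r^2\log^2r)$ pieces, and no curve of the net crosses any of them.
Since cells of all dimensions are kept, degenerate inputs need no special treatment.

Let $\omega(a,b,c)$ be the infimum of the exponents $e$ such that an $N^a\times N^b$ matrix and an $N^b\times N^c$ matrix can be multiplied with $O(N^e)$ arithmetic operations, in characteristic zero.
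It is symmetric in its arguments, and $\omega=\omega(1,1,1)$.
Alman et al.~\cite{ADVXXZ} showed that $\omega<2.372$.
Two 2026 preprints prove that $\omega\le9/4$~\cite{OpenAI} and, more generally, that $\omega(1,\kappa,1)\le1+\kappa+\frac1{4\kappa}$ for $\kappa\ge\frac12$~\cite[Corollary~1.2]{Uznanski}.
We need the two cases
\begin{equation}
\label{eq:mm}
\omega\le 9/4,\qquad \omega(3/2,1,1)\le 8/3 .
\end{equation}
The transitive closure of a graph on $z\le n$ vertices can be computed in $O^*(z^\omega)$ time by repeated squaring, or in $O(z^3)$ time by elementary means.

\subsection{The Cutting Tree and Its Summaries}
\label{sec:tree}

We build a tree of cells whose root is the plane.
The children of a cell $\sigma$ are obtained by applying Lemma~\ref{lem:cutting} to $\sigma$ and the curves of $\Gamma$ that cross it.
If no curve crosses $\sigma$, its only child is $\sigma$ itself.
A curve that crosses a child also crosses its parent.
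Hence a cell at depth $i$ is crossed by at most $m_i:=m/r^i$ curves.
We stop at the first depth $h$ with $m_h<1$, so no curve crosses a leaf.

Since $r^h\le rm$ and $\delta$ is arbitrarily small, the number of cells at depth $i$ is at most
\begin{equation}
\label{eq:count}
r^{(2+\delta)i}\le (m/m_i)^2(rm)^\delta=O^*(n^4/m_i^2).
\end{equation}
Each of them is processed in $O(m_i+1)$ time.
The tree, with the list of crossing curves of every cell, is thus built in $O^*(n^4)$ time.
The leaves partition the plane, and the leaf containing a given point is found in $O(\log n)$ time by descending from the root.

Call an arc \emph{undecided} in $\sigma$ if one of its curves crosses $\sigma$.
Any other arc belongs either to all the graphs $G_v$ with $v\in\sigma$, or to none of them.
In the first case we call it \emph{present} in $\sigma$.
Let $K_\sigma$ be the multigraph on $M$ formed by the present arcs, and let $Z_\sigma$ be the set of endpoints of the undecided arcs.
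At depth $i$ we have $|Z_\sigma|\le2m_i$.

The \emph{summary} of $\sigma$ is the word ``cyclic'' if $K_\sigma$ has a cycle.
Otherwise it is the directed graph $R_\sigma$ on $Z_\sigma$ that has an edge $A\to B$ whenever $K_\sigma$ has a nonempty path from $A$ to $B$.
For a leaf $\sigma$ we have $K_\sigma=G_v$ for all $v\in\sigma$.
By Lemma~\ref{lem:acyclic}, $Q$ is the union of the leaves whose summary is not ``cyclic''.

\begin{lemma}
\label{lem:child}
Let $\tau$ be a child of a cell $\sigma$ at depth $i$.
The summary of $\tau$ can be computed from that of $\sigma$ by one transitive closure on $|Z_\sigma|$ vertices and $O(m_i^2+1)$ further work.
\end{lemma}

\begin{proof}
Let $E$ be the set of arcs that are undecided in $\sigma$ and present in $\tau$.
It is found by testing the at most $m_i$ undecided arcs of $\sigma$.
The graph $K_\tau$ is $K_\sigma$ with the arcs of $E$ added, and $Z_\tau\subseteq Z_\sigma$.
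If $K_\sigma$ has a cycle then so does $K_\tau$, and we are done.

Otherwise let $F=R_\sigma\cup E$, a graph on $Z_\sigma$.
For $A,B\in Z_\sigma$, possibly equal, we claim that $K_\tau$ has a nonempty walk from $A$ to $B$ if and only if $F$ has one.
Indeed, removing the arcs of $E$ from a walk in $K_\tau$ leaves walks in $K_\sigma$ with both ends in $Z_\sigma$, and each nonempty one can be replaced by an edge of $R_\sigma$.
Conversely, each edge of $R_\sigma$ expands to a path in $K_\sigma$.

A cycle of $K_\tau$ must use an arc of $E$, so it visits $Z_\sigma$.
Therefore $K_\tau$ has a cycle exactly when $F$ does.
If there is none, $R_\tau$ is the transitive closure of $F$ restricted to $Z_\tau$.
\end{proof}

For a parameter $2\le k\le n$, call the first depth $i$ with $m_i\le k/2$ the \emph{entry level}.
There we have $m_i=\Theta(k)$ and $|Z_\sigma|\le k$.

\begin{lemma}
\label{lem:total}
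If the summary of each cell at the entry level can be computed in time $t$, then the summaries of all the leaves can be computed in time
\[
O^*\Bigl(\frac{n^4}{k^2}\,\bigl(t+k^\omega\bigr)\Bigr).
\]
With elementary transitive closure the same holds with $3$ in place of $\omega$.
\end{lemma}

\begin{proof}
By~\eqref{eq:count} the entry level costs $O^*(n^4t/k^2)$.
From there we descend using Lemma~\ref{lem:child}.
Passing from depth $i$ to depth $i+1$ costs
$O^*(n^4/m_i^2)\cdot O^*(m_i^\omega)=O^*(n^4k^{\omega-2})$, because $1\le m_i\le k$ and $\omega\ge2$.
There are $O(\log n)$ levels.
\end{proof}

Taking $k=n$ and computing the transitive closure of $K_\sigma$ directly already gives $O^*(n^{2+\omega})$ time.
The lower levels become cheaper when $k$ is smaller, but then there are more cells at the entry level, and their summaries have to be computed faster.

\subsection{Computing a Summary from Scratch}
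\label{sec:scratch}

The graph $K_\sigma$ can have $\Theta(n^2)$ arcs, but up to $O(n)$ corrections it is described by incidences between points and rectangles.
We first show how to multiply by such incidence matrices.
Fix integers $1\le s\le k$.
Let $\mu\ge ks$ be an upper bound on the time needed to multiply a $k\times s$ integer matrix by an $s\times s$ one.

\begin{lemma}
\label{lem:product}
Fix $\delta>0$ and let $N\ge s$.
Let $I$ be the $0/1$ incidence matrix of at most $N$ points and at most $N$ ranges, each range given as the intersection of four open halfplanes.
For an integer matrix $X$ with at most $k$ rows and the appropriate number of columns, the product $XI$, or $XI^{\top}$, can be computed in $O((N/s)^{4/3+\delta}\mu)$ time.
\end{lemma}

\begin{proof}
Take $r$ as in Lemma~\ref{lem:cutting}, with $r^\delta\ge12$.
Round $N$ up to the form $sr^{3a}$ with an integer $a\ge0$, and rotate the plane so that no bounding line is vertical.
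Let $C_j(N)$ be the cost when each range is an intersection of $j$ halfplanes.
For $j=0$ all entries of $I$ are $1$, so $C_0(N)=O(kN)$.
For $N=s$ we write down $I$ and multiply, so $C_j(s)=O(\mu)$.

Let $j\ge1$ and $N>s$.
We partition the point--range pairs into $O(1)$ blocks, each the product of a set of points and a set of ranges.
Either of the two desired products is then assembled from the products for the blocks by $O(kN)$ additions.

Apply Lemma~\ref{lem:cutting} to the lines that bound the $j$th halfplanes.
Split the points in each cell into groups of size at most $N/r^2$.
This gives at most $2r^{2+\delta}$ groups in all.
Fix a group.
If the line of a range does not cross the cell of the group, then its $j$th halfplane contains all the points of the group or none.
Ranges of the first kind form a block in which the $j$th halfplane can be dropped, and ranges of the second kind form a zero block.
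At most $N/r$ ranges remain.

Now dualize, mapping the line $y=\alpha x+\beta$ to the point $(\alpha,\beta)$, and the point $(x,y)$ to the line $\{(\alpha,\beta)\mid y=\alpha x+\beta\}$.
Apply Lemma~\ref{lem:cutting} to the at most $N/r^2$ lines dual to the points of the group.
Sort the remaining ranges by the cell that contains their dual point, and by whether their $j$th halfplane is an upper or a lower one.
Split these classes into groups of size at most $N/r^3$, which gives at most $3r^{2+\delta}$ groups of ranges.
For each of them, a point whose dual line does not cross the cell lies in all of the $j$th halfplanes or in none.
These points again give one block with $j-1$ halfplanes and one zero block.
At most $N/r^3$ points remain.

Altogether,
\[
C_j(N)\le 6r^{4+2\delta}\,C_j(N/r^3)+O\bigl(C_{j-1}(N)+kN\bigr).
\]
We have $6r^{4+2\delta}\le\frac12(r^3)^{4/3+\delta}$ and $kN\le(N/s)\mu$.
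Induction on $j$, and then on $a$, gives $C_j(N)=O((N/s)^{4/3+\delta}\mu)$ for $j\le4$.
\end{proof}

\begin{lemma}
\label{lem:scratch}
The summary of a cell $\sigma$ at the entry level can be computed in time
\[
t=O^*\bigl(n^2+(n/s)^{4/3}\mu\bigr).
\]
\end{lemma}

\begin{proof}
Pick a point $v\in\sigma$, and construct $K_\sigma$ in $O(n^2)$ time by testing every arc.
If it has a cycle we stop.
Otherwise we order the discs topologically.
Let $W[A,B]\in\{0,1,2\}$ be the number of arcs from $A$ to $B$ in $K_\sigma$.

\smallskip\noindent\emph{Decomposing $W$.}
Let $\rho(A)$ be the open rectangle of width $4$ whose midline is $e_v(A)$; it is empty if $e_v(A)$ is a point.
A point is at distance less than $2$ from $e_v(A)$ if and only if it lies in $\rho(A)$ or is at distance less than $2$ from an endpoint of $e_v(A)$.
Let $I_1[A,B]=1$ if $A^S\in\rho(B)$, let $I_2[A,B]=1$ if $B^T+v\in\rho(A)$, and let all other entries be $0$.
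Put
\[
\Delta=W-I_1-I_2 .
\]
An entry $\Delta[A,B]$ can be nonzero only if an arc from $A$ to $B$ is undecided, or $A^S$ is at distance less than $2$ from an endpoint of $e_v(B)$, or $B^T+v$ is at distance less than $2$ from an endpoint of $e_v(A)$.
There are at most $k\le n$ undecided arcs.
By an area argument, a disc of radius $2$ contains at most nine points of a configuration.
So $\Delta$ has $O(n)$ nonzero entries, and it can be computed in $O(n^2)$ time.

\smallskip\noindent\emph{Propagating reachability.}
We compute the matrix $Y$, with rows indexed by $Z_\sigma$ and columns by $M$, in which $Y[P,B]$ is $1$ if $K_\sigma$ has a possibly empty path from $P$ to $B$, and is $0$ otherwise.
The graph $R_\sigma$ can be read off from $Y$.
We keep a matrix $U$ of the same shape, which initially has $U[P,B]=[P=B]$, where the brackets denote the indicator of a condition.

A recursive procedure receives an interval $J$ of the topological order and computes the columns $Y[\cdot,J]$.
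When it is called, the columns of $Y$ preceding $J$ are known, and
\begin{equation}
\label{eq:invariant}
U[P,B]=[P=B]+\sum_{A\text{ precedes }J}Y[P,A]\,W[A,B]\qquad\text{for all }B\in J .
\end{equation}
This holds for the initial call, with $J=M$.

Suppose $|J|\le s$.
Compute the reflexive transitive closure $W_J^*$ of the subgraph induced by $J$, as a $0/1$ matrix.
A path from $P$ to $B\in J$ either starts in $J$ or enters $J$ from a preceding vertex, and from then on it stays in $J$.
By~\eqref{eq:invariant}, $Y[P,B]=1$ exactly when the $(P,B)$ entry of $U[\cdot,J]\,W_J^*$ is positive.
Since $s\le k$, this case takes $O(\mu\log n)$ time.

Suppose $|J|>s$.
Split $J$ into a first half $J_1$ and a second half $J_2$, and recurse on $J_1$.
Then add $Y[\cdot,J_1]\,W[J_1,J_2]$ to $U[\cdot,J_2]$, which establishes~\eqref{eq:invariant} for $J_2$, and recurse on $J_2$.
To form this product we write $W=I_1+I_2+\Delta$.
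The first two terms are handled by Lemma~\ref{lem:product}, with $N=|J|$.
The third costs $O(k)$ per nonzero entry of $\Delta[J_1,J_2]$.

Each pair $(A,B)$ lies in at most one block $J_1\times J_2$, so the terms involving $\Delta$ cost $O(n^2+kn)=O(n^2)$ overall.
The $O(n/s)$ base cases cost $O((n/s)\mu\log n)$.
The calls to Lemma~\ref{lem:product} cost
\[
\sum_{d\ge0}2^d\cdot O\Bigl(\bigl(n/(2^ds)\bigr)^{4/3+\delta}\mu\Bigr)=O\bigl((n/s)^{4/3+\delta}\mu\bigr),
\]
and $\delta$ is arbitrarily small.
\end{proof}

\subsection{Constructing the Region}
\label{sec:main}

We can now state our main result.

\begin{theorem}
\label{thm:main}
Let $S$ and $T$ be configurations of $n$ points each, let $M$ be a matching between them, and fix $\eps>0$.
The region $Q$ of valid translations can be constructed deterministically, as a union of $O(n^{4+\eps})$ disjoint cells, within each of the following time bounds:
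\begin{enumerate}
\item[\rm(a)] $O(n^{208/49+\eps})$, using~\eqref{eq:mm}, which is $O(n^{4.245})$ for small $\eps$;
\item[\rm(b)] $O(n^{2+\omega+\eps})$;
\item[\rm(c)] $O(n^{14/3+\eps})$, without fast matrix multiplication.
\end{enumerate}
Afterwards, the validity of any given translation can be tested in $O(\log n)$ time.
\end{theorem}

\begin{proof}
Part~(b) was obtained after Lemma~\ref{lem:total}.
For the other two parts we combine Lemmas~\ref{lem:total} and~\ref{lem:scratch}, and get the bound
\[
O^*\Bigl(\frac{n^4}{k^2}\bigl(n^2+(n/s)^{4/3}\mu+k^\omega\bigr)\Bigr).
\]

For (a), take $k=\lceil n^{48/49}\rceil$ and $s=\lceil n^{32/49}\rceil$.
Then $k=\Theta(s^{3/2})$, so $\mu=O^*(s^{8/3})$ by~\eqref{eq:mm}.
Hence $(n/s)^{4/3}\mu=O^*((ns)^{4/3})=O^*(n^{108/49})$.
Also $k^{9/4}=O(n^{108/49})$, and $108/49>2$.
The total exponent is $4-\frac{96}{49}+\frac{108}{49}=\frac{208}{49}$.

For (c), take $k=\lceil n^{2/3}\rceil$ and $s=1$, so that $\mu=O(k)$, and use elementary transitive closure.
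The three terms in the inner parentheses are all $O(n^2)$, and the total exponent is $4-\frac43+2=\frac{14}3$.

A validity query locates the leaf that contains the translation.
\end{proof}

\remark
Only part~(a) depends on the preprints~\cite{OpenAI,Uznanski}.
With the earlier bound of~\cite{ADVXXZ}, part~(b) gives $O(n^{4.372})$.

\remark
The representation of $Q$ in~\cite{HKMS} is the arrangement of the vippodrome boundaries, with its valid faces marked.
It can be recovered in $O(n^4\log n)$ additional time by constructing the arrangement and querying one point of each vertex, edge and face.
Unlike~\cite{HKMS}, we do not list an itinerary for every face.
For any particular valid $v$, one is obtained from $G_v$ in $O(n^2)$ time.

\section{Labeled Version: Optimizing over the Valid Translations}
\label{sec:opt}

As in~\cite{HKMS}, we search for the optimum along the curves that bound $Q$.
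For each $\gamma\in\Gamma$, sort its $O(n^2)$ intersection points with the curves that differ from it.
The graph $G_v$ is constant between consecutive points.
Querying each of these points, and one point in each gap, yields $\gamma\cap Q$ as a sorted list of $O(n^2)$ closed intervals, some of which may be single points.
Given Theorem~\ref{thm:main}, all the lists are built in $O(n^4\log n)$ time.
With them we can find the first valid point of a closed subarc of $\gamma$, starting from a given end, in $O(\log n)$ time.

Call a partial function on $\R^2$ \emph{simple} if its graph is a semialgebraic set defined by $O(1)$ polynomials of constant degree.
The next lemma covers all three criteria.

\begin{lemma}
\label{lem:opt}
Let $\varphi\colon\R^2\to\R$ be continuous, tend to infinity with $|v|$, and be nondecreasing along every ray from a given point $v_0$.
Suppose that $\varphi$ is the pointwise minimum of $p$ given simple partial functions.
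Once the lists are available, we can find a minimizer of $\varphi$ over $Q$, or report that $Q$ is empty, in $O(pn^2\log n)$ time.
\end{lemma}

\begin{proof}
If $v_0\in Q$ we return it, so assume that $v_0\notin Q$.
If $Q$ is nonempty, then $\varphi$ attains its minimum over the closed set $Q$.
Moving from a minimizer to the valid point nearest to $v_0$ on the segment between them does not increase $\varphi$.
So some minimizer $v^*$ lies on $\partial Q$.
It then lies on a curve of $\Gamma$, because $G_v$ is locally constant off these curves.

Consider a curve $\gamma\in\Gamma$ and one of the simple functions $\psi$.
In constant time we partition $\gamma$ into $O(1)$ points and open subarcs, such that on each subarc $\psi$ is either undefined, or continuous and monotone (see~\cite{BPR}).
Each valid point of the partition at which $\psi$ is defined becomes a candidate, with its value of $\psi$ as its score.
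For a subarc on which $\psi$ is defined, take the end at which $\psi$ is lower (either end if $\psi$ is constant).
This end is a finite point, since $\psi\ge\varphi$ and $\varphi$ tends to infinity.
The first valid point $w$ of the closed subarc, starting from that end, becomes a candidate if it exists.
Its score is the limit of $\psi$ at $w$ from within the subarc.

Every candidate $w$ is valid.
Its score is at least $\varphi(w)$, since $\psi\ge\varphi$ and $\varphi$ is continuous.
On the other hand, take $\gamma$ through $v^*$ and $\psi$ with $\psi(v^*)=\varphi(v^*)$.
The piece containing $v^*$ yields a candidate of score at most $\varphi(v^*)$.
Hence a candidate of least score is optimal, and there is no candidate only if $Q$ is empty.
Each of the $O(pn^2)$ pairs $(\gamma,\psi)$ takes $O(\log n)$ time.
\end{proof}

\subsection{Minimizing the Translation Vector and the Bounding Rectangle}

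For these two criteria, Lemma~\ref{lem:opt} with $p=1$ reproduces the $O(n^2\log n)$ optimization step of~\cite{HKMS}.
For $\varphi(v)=|v|$ we take $v_0$ to be the origin.

The area of the bounding rectangle at $v=(x,y)$ is the product of its width, which depends only on $x$, and its height, which depends only on $y$.
Both factors are convex and piecewise linear with at most three pieces.
They are at least $2$, and they tend to infinity with $|x|$ and $|y|$, respectively.
Both are minimized at the translation $v_0$ that aligns the centers of the bounding rectangles of $S$ and $T$.
Hence their product is simple and is nondecreasing along rays from $v_0$, and the lemma applies.

\subsection{Minimizing the Enclosing Disc}

\begin{theorem}
\label{thm:sed}
Once $Q$ has been constructed, a valid translation that minimizes the radius of the smallest disc enclosing the discs at $S$ and at $T+v$ can be found in $O(n^4\log n)$ time.
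\end{theorem}

\begin{proof}
For a finite set $P$ put $f_P(c)=\max_{q\in P}|c-q|$.
The radius in question is $1+\varphi(v)$, where
\[
\varphi(v)=\min_{c\in\R^2}\max\{f_S(c),\,f_T(c-v)\}.
\]
The maximum is jointly convex in $(c,v)$, so $\varphi$ is convex, and hence continuous.
It tends to infinity with $|v|$.
It is minimized at the translation $v_0$ that aligns the centers of the smallest enclosing discs of $S$ and $T$, so it is nondecreasing along rays from $v_0$.

Compute the farthest-point Voronoi diagram of $S$ in $O(n\log n)$ time.
Subdivide it into $O(n)$ closed convex polygons, possibly unbounded, with $O(1)$ edges each.
These cover the plane, and each polygon $\alpha$ has a site $s_\alpha\in S$ with $f_S(c)=|c-s_\alpha|$ for $c\in\alpha$.
Do the same for $T$, obtaining polygons $\beta$ and sites $t_\beta$.
For each pair $(\alpha,\beta)$ define
\[
\psi_{\alpha\beta}(v)=\min_{c\,\in\,\alpha\cap(\beta+v)}\max\{|c-s_\alpha|,\,|c-v-t_\beta|\},
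\]
for those $v$ at which the intersection is nonempty.
This function is defined by a first-order formula of constant size, so it is simple, by quantifier elimination~\cite{BPR}.
For every $v$ the sets $\alpha\cap(\beta+v)$ cover the plane, and therefore $\varphi=\min_{\alpha,\beta}\psi_{\alpha\beta}$.
Lemma~\ref{lem:opt}, with $p=O(n^2)$, completes the proof.
\end{proof}

Combining the results so far, we have:

\begin{theorem}
\label{thm:all}
For each of the criteria {\rm(i)--(iii)}, an optimal valid translation and a valid itinerary for it can be found, if a valid translation exists, within each of the time bounds of Theorem~\ref{thm:main}.
\end{theorem}

\section{Labeled Version: Hard Instances}
\label{sec:lower}

In this section we build instances in which the translation selects four vectors, and the blocking graph tests them for orthogonality.
Let $N\ge2$, and let $a_j,b_i,a'_j,b'_i\in\{0,1\}^d$ be given for $0\le i,j<N$.
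A quadruple $(j,i,j',i')$ is \emph{orthogonal} if there is no coordinate in which $a_j$, $b_i$, $a'_{j'}$ and $b'_{i'}$ are all $1$.
Its \emph{grid point} is $(3(Nj+i),\,3(Nj'+i'))$.
Put
\[
L=3N^2,\qquad \ell=L-3,\qquad \Lambda=300L^2,\qquad \Sigma=[0,\ell]^2 .
\]
Quadruples correspond bijectively to the points of $3\mathbb Z^2$ in the square $\Sigma$.

\subsection{The Construction}

Every start and target point has the form $\Lambda p+o$, where $p\in\mathbb Z^2$ is its \emph{site} and $o$ is its \emph{offset}.
When $T$ is translated, we add $v$ to the offsets of the targets.
For $v\in\Sigma$, all the offsets below have length at most $3L$.

\paragraph{Rings.}
A full \emph{ring} consists of the following discs, for $0\le i,j<N$, and of their mirror images $H',A'_j,B'_i$.
The mirror images are obtained by exchanging the two coordinates in all sites and offsets.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
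\hline
Disc & Start site & Start offset & Target site & Target offset & Heading\\
\hline
$H$ & $(2,0)$ & $(0,-3N)$ & $(2,1)$ & $(0,3N)$ & up\\
$A_j$ & $(0,1)$ & $(3Nj,3j)$ & $(2,1)$ & $(0,3j)$ & right\\
$B_i$ & $(0,2)$ & $(-3i,0)$ & $(0,1)$ & $(-3i,-2L)$ & down\\
\hline
\end{tabular}
\end{center}
For each coordinate $w=1,\dots,d$ we place a ring, with its sites shifted by $(4w,0)$.
In it we keep $H$ and $H'$, and only those discs $A_j,B_i,A'_j,B'_i$ whose respective vectors $a_j,b_i,a'_j,b'_i$ have a $1$ in coordinate $w$.

\paragraph{The frame.}
We add three pairs of discs.
All starts and targets of the first, second and third pair are at the sites $(-1,0)$, $(-2,0)$ and $(-3,0)$, respectively.
A pair $P,P'$ is specified by a point $z$ and two orthogonal vectors $f,g$ of length $2$.
The disc $P$ has start offset $0$ and target offset $f-z$, and $P'$ has start offset $f$ and target offset $f+g-z$.
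The three triples $(z,f,g)$ are
\[
\bigl((0,0),(2,0),(0,2)\bigr),\qquad
\bigl((\ell,\ell),(-2,0),(0,-2)\bigr),\qquad
\bigl((0,\ell),(2,0),(0,-2)\bigr).
\]

The starts are at pairwise distances at least $2$, and so are the targets.
There are at most $(4N+2)d+6$ discs.

\begin{lemma}
\label{lem:gadget}
In this instance $Q\subseteq\Sigma$.
The grid point of an orthogonal quadruple is valid.
A translation that is within $3/2$, in each coordinate, of the grid point of a non-orthogonal quadruple is invalid.
\end{lemma}

\begin{proof}
Consider first a pair of the frame, and put $u=v-z$.
The displacements of $P$ and $P'$ are $u+f$ and $u+g$.
A disc that leaves a point $q$ with displacement $\xi$ hits a touching disc, centered at $q+\eta$, if and only if $\xi\cdot\eta>0$.
We apply this at the starts and, reversing time, at the targets.
It shows that $G_v$ has an arc $P\to P'$ exactly when $u\cdot f<0$ or $u\cdot g<0$, and an arc $P'\to P$ exactly when $u\cdot f>-4$ or $u\cdot g>-4$.
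So for the three pairs, the translations $v=(x,y)$ that create no $2$-cycle form the sets
\begin{gather*}
\{x,y\ge0\}\cup\{x,y\le-2\},\qquad \{x,y\le\ell\}\cup\{x,y\ge\ell+2\},\\
\{x\ge0,\ y\le\ell\}\cup\{x\le-2,\ y\ge\ell+2\}.
\end{gather*}
Their intersection is $\Sigma$, and hence $Q\subseteq\Sigma$.
From now on let $v=(x,y)\in\Sigma$.

The segment joining the two sites of a disc is at distance at least $1$ from every other site.
Thus the path of the disc stays at distance at least $\Lambda-6L>2$ from all the starts and targets at other sites.
In particular, no arc leaves a ring or a pair of the frame, and the frame contains no cycle.

Next consider a disc of a ring, at one of its two sites.
Its path makes an angle $\theta<\pi/2$ with its heading, where $\sin\theta\le6L/\Lambda$, and so $\theta\le12L/\Lambda$.
Every start or target at this site is within $6L$ of the endpoint of the path, and the path is longer than $6L$.
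We may therefore replace the path by the axis-parallel ray from that endpoint, changing the distance to each such point by at most $72L^2/\Lambda<1/4$.
By symmetry it suffices to inspect three sites.

\begin{itemize}
\item The site $(0,2)$ holds the starts of $H'$ and the $B_i$, on a horizontal line and at least $3$ apart.
The rightward ray of $H'$ contains the start of every $B_i$.
The downward ray of $B_i$ is at distance at least $3$ from the other starts.
This gives exactly the arcs $B_i\to H'$.

\item The site $(2,1)$ holds the targets of $H$ and the $A_j$, on a vertical line and at least $3$ apart.
The ray of $H$ extends downward and contains the target of every $A_j$.
The ray of $A_j$ extends to the left and is at distance at least $3$ from the other targets.
This gives exactly the arcs $H\to A_j$.

\item The site $(0,1)$ holds the starts $(3Nj,3j)$ of the $A_j$ and the targets $(x-3i,y-2L)$ of the $B_i$.
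The rightward ray of $A_j$ is at distance at least $3$ from all the other points.
The ray of $B_i$ extends upward.
It is at distance at least $3$ from the other targets, and at distance $|x-3(Nj+i)|$ from the start of $A_j$.
So the only possible arcs are $A_j\to B_i$.
Such an arc exists if $|x-3(Nj+i)|\le3/2$, and does not exist if $|x-3(Nj+i)|\ge5/2$.
\end{itemize}

The mirror sites give the arcs $B'_i\to H$ and $H'\to A'_j$, and the arcs $A'_j\to B'_i$ under the same conditions on $y$.
Hence every cycle in a ring has the form
\[
H\to A_j\to B_i\to H'\to A'_{j'}\to B'_{i'}\to H .
\]
If $(j,i,j',i')$ is not orthogonal, then some ring contains all six of these discs.
This cycle then exists whenever $v$ is within $3/2$ of the grid point in each coordinate.
If $v$ is the grid point of $(j,i,j',i')$, then no cycle with other indices exists.
When the quadruple is orthogonal, every ring lacks one of the six discs, so $G_v$ is acyclic.
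\end{proof}

\subsection{The Complexity of the Region}

\begin{theorem}
\label{thm:components}
For every sufficiently large $n$ there is an instance with $n$ discs in which $Q$ has $\Omega(n^4)$ connected components.
\end{theorem}

\begin{proof}
Let $N$ be the largest even integer with $8N+10\le n$, and let $d=2$.
Put $a_j=a'_j=(1,1)$, $b_i=(i\bmod2,\,1)$ and $b'_i=(1,\,i\bmod2)$.
A quadruple is orthogonal exactly when $i$ and $i'$ are both even.
Since $N$ is even, these are the quadruples whose grid point $(3p,3q)$ has $p$ and $q$ both even.

By Lemma~\ref{lem:gadget}, these $N^4/4$ grid points are valid.
By the same lemma, $Q$ misses the lines $x=3p$ for odd $p$ and $y=3q$ for odd $q$.
So the valid grid points lie in distinct components.
To reach exactly $n$ discs, add discs with zero offsets, each starting and ending at its own site $(-4,0),(-5,0),\dots$.
They create no arcs for $v\in\Sigma$.
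\end{proof}

Thus the $O(n^4)$ bound of~\cite{HKMS} on the complexity of $Q$ is tight.
The construction also bears on the problem of finding just one valid translation.

\begin{theorem}
\label{thm:ov}
Suppose that one can decide in $O(n^c)$ time, for some $c\ge1$, whether a valid translation exists.
Then one can decide in $O((Nd)^c)$ time whether four lists of $N$ vectors in $\{0,1\}^d$ contain an orthogonal quadruple.
\end{theorem}

\begin{proof}
The instance above has $O(Nd)$ discs, with integer coordinates bounded by a polynomial in $N$ and $d$.
Every point of $\Sigma$ is within $3/2$ of a grid point in each coordinate.
By Lemma~\ref{lem:gadget}, $Q$ is therefore nonempty if and only if some quadruple is orthogonal.
\end{proof}

\remark
Reductions of this kind have customarily been read as lower bounds under the Strong Exponential Time Hypothesis.
Refutations of the Exponential Time Hypothesis have recently been announced (see the account in~\cite{Fischer}), so we claim only the reduction.
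Theorem~\ref{thm:components} is unconditional.

\section{Conclusion}

We have reduced the time for labeled space-aware reconfiguration from $O(n^6)$ to $O(n^{4.245})$, for constructing the valid translations and for all three measures of space.
We have also shown that the valid translations can form $\Omega(n^4)$ components.
The improvement is asymptotic, and we make no claim about performance in practice.

The main open problem is the remaining factor of $n^{12/49+\eps}$.
It arises only in the reachability computations; building the cutting tree and optimizing take $O^*(n^4)$ time.
It is also open whether a single valid translation can be found in $O(n^c)$ time for some $c<4$, which by Theorem~\ref{thm:ov} would improve on exhaustive search for 4-Orthogonal Vectors.
Finally, our methods need a fixed matching, and they leave open the questions of~\cite{HKMS} about unlabeled discs.

\end{document}
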